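\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Val}{\mathrm{Val}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\hit}{\mathrm{hit}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\pr}[1]{\mathsf{#1}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}

\title{Bottleneck games on timed automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a bottleneck game on a timed automaton, every move incurs a charge
that is an affine function of one clock. Player Min must satisfy a parity
condition and keep the supremum of the charges small. Reachability-time
games are the special case that reads, once, a clock that is never reset.
We prove that comparing the value of a bottleneck game with a rational
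number is EXPTIME-complete, for any number of clocks from two upwards and
without any non-Zeno assumption. The same problem is known to be
undecidable when charges are added up. We also determine which numbers
are values, outside the set of Liouville numbers: a positive real is a
value if and only if $n$ bits of it can be computed in time $2^{O(n)}$.
This holds already for reachability-time games whose timer is started
during the play. In particular, $\pi$ is the value of such a game with
integer constants.
\end{abstract}

\section{Introduction}

Games on timed automata~\cite{AD94} model the control of real-time
systems: player Min is a controller and player Max is its environment.
The case where Min is judged by the time she needs to reach a final state
is well understood. Asarin and Maler~\cite{AM99} solved these
\emph{reachability-time games} on strongly non-Zeno automata.
Jurdzi\'nski and Trivedi~\cite{JT07} removed that restriction and proved
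the problem EXPTIME-complete. They showed that, on each region, a finite
value is either an integer or an integer minus a clock. They also
expected their method to extend to many other competitive optimisation
problems on timed automata.

The most studied extension adds up prices along the play. There the
\emph{value problem}, which asks to compare the value with a given
rational, is undecidable~\cite{BJM15}, even with two clocks~\cite{GOVW}.
With prices of both signs the value cannot even be
approximated~\cite{GO24}, although it can in time-bounded
games~\cite{VO26}. The known decidable cases have one
clock~\cite{BLMR06,MPR22} or restrict the prices of
cycles~\cite{BCFL04,GOVW}.

Many timing requirements, however, concern the worst moment of a run.
Examples are the longest wait for a response, the greatest age of a piece
of data when it is used, and the shortest pause between two actions. We
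call games with such payoffs \emph{bottleneck games}. Whether Min can
\emph{guarantee} a given rational payoff is easily decided with regions.
The value is an infimum, and this does not decide it: Min may approach it
only with ever longer plays and ever finer timing.

\paragraph{Our contribution.}
We prove that the value problem for bottleneck games is EXPTIME-complete
on all timed automata and for all parity conditions
(Theorem~\ref{thm:main}). Thus the complexity bound of~\cite{JT07}
extends to every payoff that is a supremum of clock readings, and
replacing the sum by the supremum makes priced timed games decidable. The
proof has two steps. We first show that Max can be deprived of all
choices of real numbers. We then reduce the resulting game to a finite
game in which Max certifies that some interval of time stays long.

Our algorithm does not compute the value, and our second result shows
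that it has to avoid doing so. Take a reachability-time game and let the
timer start at a designated edge instead of at the beginning of the play.
The value, formerly an integer, can now be any positive non-Liouville
number that is computable in exponential time, and every finite value is
computable in exponential time (Theorem~\ref{thm:values}). It follows
that comparison with $(1+\sqrt5)/2$ is undecidable, although comparison
with each rational is decidable. The proof makes a game use its own value
as a source of memory: knowing the value to some precision provides
enough memory to compute it to a better one.

\paragraph{Related and future work.}
The closest earlier work is that of Fischer and Kaiser~\cite{FK12}. They
approximate values of parity games on initialised linear hybrid systems,
with a payoff read from one variable at the end of the play. Henzinger,
Majumdar and Prabhu~\cite{HMP05} approximate distances between timed
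automata, which are suprema of timing differences. Neither paper decides
exact comparisons. Whether \emph{some} positive perturbation can be
tolerated is a limit question of a similar nature. It has been decided
for automata~\cite{DDMR08} and for particular perturbation
games~\cite{BMS15,ORS14}. Optimal tolerances have been computed for
acyclic games~\cite{CJMM20}; see~\cite{ABPP19} for the minimisation of
timing parameters.

We borrow three ideas. Letting a player declare runs of an automaton, in
order to turn boundedness into an $\omega$-regular condition, is due to
Boja\'nczyk~\cite{Boj15}; for boundedness over trees see~\cite{CL10}.
Counting with an irrational rotation in a timed automaton goes back to
Miller~\cite{Mil00}, who allows irrational constants. The form of
Theorem~\ref{thm:values} follows the characterisation of entropies by
Hochman and Meyerovitch~\cite{HM10}.

We do not know exactly which Liouville numbers are values, nor how few
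clocks allow an irrational value. Our games are turn-based, as
in~\cite{JT07}. We expect Theorem~\ref{thm:main} to extend to games with
the element of surprise~\cite{dAFHMS03,BHPR07}, but do not treat them
here.

\section{Bottleneck games}

For a real $r$ we write $\lfloor r\rfloor$ and $\{r\}$ for its integer
and fractional parts, and $\|r\|$ for its distance to the nearest
integer. Numbers in inputs are written in binary.

\paragraph{Timed automata.}
A \emph{timed automaton} has finite sets of locations, clocks and edges,
and an initial location. An edge $e$ has a source, a target, a set of
clocks to reset, and a guard. A guard is a conjunction of constraints
$x\bowtie n$, where $x$ is a clock, $n\in\Int$ and
${\bowtie}\in\{<,\le,=,\ge,>\}$. A \emph{state} $(\ell,\nu)$ consists of
a location and a non-negative real value for each clock. Initially all
clocks are~$0$. A \emph{timed action} $(e,t)$ with $t\ge0$ is legal in
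$(\ell,\nu)$ if $e$ leaves $\ell$ and $\nu+t$ satisfies its guard. It
leads to the target of~$e$, with the valuation obtained from $\nu+t$ by
the resets. Clocks need not be bounded. Invariants and diagonal guards,
which~\cite{JT07} allows, can be removed in the standard way; the extra
locations do not affect our exponential bound.

\paragraph{Strategies and value.}
A \emph{bottleneck game} $\Gamma$ is a timed automaton in which every
location has an owner, Min or Max, and a positive integer
\emph{priority}. Every edge $e$ has a clock $x_e$ and integers
$\lambda_e,\kappa_e$. The owner of the current location chooses a legal
timed action $(e,t)$, whose \emph{charge} is
\[
  \lambda_e\cdot(\nu(x_e)+t)+\kappa_e .
\]
An infinite play satisfies the \emph{parity condition} if the largest
priority occurring infinitely often is even. The payoff of such a play is
the supremum of its charges. Every other play, including one in which a
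player has no legal action, has payoff~$\infty$. Strategies may depend on
the whole history. The \emph{value} $\Val(\Gamma)$ is the infimum of the
payoffs that Min can guarantee. All games in this paper have Borel
payoffs, so they are determined~\cite{Mar75}: the value is also the
supremum of the payoffs that Max can guarantee.

\paragraph{Examples.}
To require that a final location be reached, make it absorbing with
priority~$2$, and give priority~$1$ to all other locations. Charging a
clock that is never reset, on the edges that enter the final location,
gives the reachability-time games. Charging a clock that is reset at each
request gives the worst response time. Charging a clock that is reset on
every edge gives the largest price of a single step of a priced timed
game.

A \emph{late-start game} has a final location as above and a set of start
edges, of which every play takes at most one. The payoff of a play that
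reaches the final location is the time elapsed between the start edge and
the arrival, or $0$ if no start edge was taken. This is a bottleneck
game.

The value need not be attained. Let Min own a location with a self-loop
that charges and resets~$y$, and with an edge to the final location that
charges $y$ and has guard $x\ge1$. The value is~$0$, every strategy pays
more, and paying at most $1/n$ takes at least $n$ moves.

\paragraph{Main theorems.}

\begin{theorem}[The value problem]\label{thm:main}
Given a bottleneck game $\Gamma$ and a rational $c=r/d$, each of the
questions $\Val(\Gamma)<c$, $\Val(\Gamma)=c$ and $\Val(\Gamma)>c$ is
EXPTIME-complete. Two clocks suffice for hardness. For a fixed game, the
running time is polynomial in $|r|+d$, and $\Val(\Gamma)\ne c$ implies
$|\Val(\Gamma)-c|\ge2^{-\poly(|r|+d)}$.
\end{theorem}

An irrational number $\alpha$ is not a \emph{Liouville number} if and
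only if there is an integer $\mu\ge1$ such that
\begin{equation}\label{eq:dio}
  \|t\alpha\|\ge N^{-\mu}\qquad
  \text{for all integers $N\ge2$ and $1\le t\le N$.}
\end{equation}
Liouville numbers form a null set. It contains no algebraic number and
does not contain~$\pi$~\cite{Mah53}.

\begin{theorem}[The values]\label{thm:values}
Let $\alpha>0$ be a real number that is not a Liouville number. The
following are equivalent.
\begin{enumerate}
\item[(a)] $\alpha$ is the value of a bottleneck game.
\item[(b)] $\alpha$ is the value of a strongly non-Zeno late-start game
with non-strict guards, in which Max never has a choice of delay.
\item[(c)] Some algorithm, given $n$, returns a rational within $2^{-n}$
of $\alpha$ in time $2^{O(n)}$.
\end{enumerate}
\end{theorem}

Here strongly non-Zeno means that every cycle of edges resets some clock
and also requires it to be at least~$1$. The hypothesis on $\alpha$
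cannot be dropped: by the last claim of Theorem~\ref{thm:main}, the
number $\sum_i1/t_i$ with $t_1=2$ and $t_{i+1}=2^{2^{t_i}}$ is not a
value, though it satisfies~(c).

\section{Order games}

\paragraph{Definition.}
An \emph{order game} $G$ has a finite set of control states. Each control
state $q$ has a positive integer priority and an \emph{arity}
$k(q)\ge1$; the initial one has arity~$1$. A position consists of a
control state $q$ and reals $0=x_0<x_1<\dots<x_{k(q)}=1$, called
\emph{marks}. For $i<j$ we call $[x_i,x_j]$ an \emph{interval}, and a
\emph{gap} if $j=i+1$. There are four kinds of control states.
\begin{itemize}
\item At a \emph{choice} state, its owner picks one of finitely many
successors. The marks do not change.
\item At an \emph{insertion} state, its owner adds a mark strictly inside
a specified gap.
\item At a \emph{deletion} state, a specified mark other than $0$ and $1$
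is removed.
\item A \emph{terminal} state specifies indices $i\le j$, and the play
ends with payoff $x_j-x_i$.
\end{itemize}
Insertion and deletion states have one successor. An infinite play has
payoff $0$ if it satisfies the parity condition, and $1$ otherwise. Min
minimises. The \emph{size} of $G$ is its number of control states. Its
\emph{width} is the largest arity plus the largest priority.

In the next lemma the marks are the fractional parts of the times at
which clocks were last reset. The proof is a region construction and is
given in the appendix.

\begin{lemma}[Reduction to order games]\label{lem:order}
Given $\Gamma$ and $c=r/d$, one can construct order games $G^>$ and $G^<$
and a positive integer $\Lambda$ such that
\[
  \Val(\Gamma)>c\iff\Val(G^>)>0,\qquad
  \Val(\Gamma)<c\iff\Val(G^<)>0,
\]
and $|\Val(\Gamma)-c|\ge\max(\Val(G^>),\Val(G^<))/\Lambda$. The widths
are polynomial in the size of $\Gamma$ and independent of~$c$. The sizes,
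$\Lambda$ and the construction time are at most exponential in the size
of the input, and polynomial in $|r|+d$ for fixed~$\Gamma$.
\end{lemma}

\paragraph{Removing the insertions of Max.}
An order game is \emph{one-sided} if all insertion states belong to Min.
To obtain such a game, we let Min locate each new mark by a binary search
in which Max only answers questions.

\begin{lemma}[One-sided games suffice]\label{lem:onesided}
From an order game $G$ of size $s$ and width $w$ one can construct a
one-sided order game $G'$ of size $s\cdot2^{O(w)}$ and width $O(w)$ with
the same value.
\end{lemma}

\begin{proof}
The marks of $G'$ cut $[0,1]$ into linearly ordered \emph{slots}: the
marks themselves, as singletons, and the open intervals between
consecutive marks. A main control state of $G'$ consists of a control
state $q$ of~$G$, whose priority it inherits, and a non-decreasing map
$\varphi$ from $\{0,\dots,k(q)\}$ to slots. The first and last indices
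are mapped to $\{0\}$ and $\{1\}$, and a singleton holds at most one
index. A mark of $G'$ that is not an endpoint of an occupied slot is
deleted at once. This gives the bounds on size and width.

Choices and deletions of $G$ are copied. A terminal state with indices
$i\le j$ pays the distance from the left end of $\varphi(i)$ to the right
end of~$\varphi(j)$. An insertion by a player $P$ between marks $i$ and
$i+1$ is replaced by the following procedure.
\begin{enumerate}
\item $P$ assigns the new index to a slot between $\varphi(i)$ and
$\varphi(i+1)$, inclusive, other than an occupied singleton.
\item If this slot is open and holds no other index, Min may cut it by
inserting a mark. If she does, $P$ moves the new index to one of the
three pieces, and step~2 is repeated.
\end{enumerate}
Auxiliary states have priority~$1$, so cutting forever has payoff~$1$.

Say that a position of $G$ is \emph{covered} by a main position of $G'$
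if the control states agree and $x_i\in\varphi(i)$ for all~$i$. In that
case the slots allowed in step~1 cover $(x_i,x_{i+1})$, and each of them
meets it. The pieces in step~2 lie inside $(x_i,x_{i+1})$. So Min can
play the two games side by side and keep the position covered. A new mark
in $G$ determines choices of $P$ in~$G'$. Conversely, once the procedure
has ended in~$G'$, any point of the final slot that lies in
$(x_i,x_{i+1})$ is a legal insertion in~$G$.

Suppose Min guarantees $\varepsilon<1$ in~$G'$. She plays $G$ by
translating the moves of Max to $G'$ and her own moves back. The
procedure always ends, and by covering the payoff in $G$ is at most that
in~$G'$. Hence $\Val(G)\le\Val(G')$.

Suppose Min guarantees $\varepsilon$ in~$G$, and let $N\ge1$. In $G'$ she
cuts only at multiples of $1/N$, and she cuts whenever the slot is longer
than~$1/N$. Then all occupied slots have length at most $1/N$ when the
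procedure ends. She translates the moves of Max to $G$ and her own moves
back, and pays at most $\varepsilon+2/N$. Hence $\Val(G')\le\Val(G)$.
\end{proof}

\section{Solving one-sided order games}

Fix a one-sided order game $G$ of size $s$ and width~$w$, and let $m\ge2$
bound its arities. The games in this section involve no real numbers:
only the order of marks is kept, and an interval is a pair of marks.

\paragraph{The thread game.}
The \emph{local marks} at a non-terminal control state $q$ are the marks
of~$q$, together with the new mark if $q$ is an insertion state. They
include the marks of every successor of~$q$, and they form at most $m$
gaps.

In a round of the \emph{thread game} at~$q$, Min first chooses a
\emph{pointer}~$f$. It assigns to every interval $I$ of $q$ a gap
$f(I)\subseteq I$ of the local marks. Then a successor $q'$ is chosen as
in~$G$. A \emph{link} of the round is a pair $(I,I')$ of intervals of $q$
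and $q'$ with $f(I)\subseteq I'$. Its \emph{cost} is $0$ if
$I\subseteq I'$, and $1$ otherwise.

A \emph{thread} is a sequence of links in consecutive rounds, each
starting at the interval where the previous one ends. Its cost is the sum
of their costs. Unless stated otherwise, a thread starts at $[0,1]$ in
the first round. A thread of a finite play is \emph{caught} if it runs to
the end of the play and its last interval is contained in the one paid at
the terminal state. Min \emph{secures} $K\ge0$ if she has a strategy
under which all infinite plays satisfy the parity condition and all
caught threads cost at least~$K$.

\begin{lemma}[Threads measure the value]\label{lem:threads}
\leavevmode
\begin{enumerate}
\item[(a)] If $\Val(G)<m^{-K}$, then Min secures $K+1$.
\item[(b)] If Min secures $K$, then $\Val(G)\le1/(K+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Min simulates a strategy in $G$ that guarantees less than~$m^{-K}$,
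and lets $f(I)$ be a longest local gap in~$I$. Infinite plays satisfy the
parity condition. A link $(I,I')$ has $|I'|\ge|I|$ if its cost is~$0$,
and $|I'|\ge|I|/m$ in any case. So a caught thread of cost $j$ forces a
payoff of at least~$m^{-j}$, and therefore $j>K$.

(b) Unfold a strategy that secures $K$ into a tree, which may be
infinite. It branches only at choices of Max. Every insertion node of the
tree creates a mark of its own. We must place all these marks in $[0,1]$.

For a node~$v$, let $H_v$ be the directed graph whose vertices are the
marks that occur in the subtree of~$v$. Each node $u$ of this subtree
contributes a \emph{backward} edge from $y$ to $x$, of length~$0$, for
all marks $x<y$ of~$u$. A leaf that pays $[x,y]$ with $x<y$ also
contributes an edge from $x$ to $y$ of length~$1$. For an interval $I$
of~$v$, let $\rho(v,I)$ be the least cost of a caught thread that starts
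at $I$ in~$v$, over all branches, or $\infty$ if there is none.

\emph{Claim. If $I=[a,b]$ is an interval of~$v$, then every path from $a$
to $b$ in $H_v$ has length at least $1+\rho(v,I)$.}

If $v$ is a leaf, the path must use the edge of length~$1$, and $I$ must
be contained in the paid interval. So $\rho(v,I)=0$ and the claim holds.
For other nodes we use induction on the least $h$ such that all edges of
the path come from nodes at most $h$ levels below~$v$. The case $h=0$ is
impossible, since the edges contributed by $v$ go backward.

Cut the path at all its visits to local marks of~$v$. The graphs of
different children of $v$ share only local marks. So every piece is
either a backward edge of~$v$, or a path in $H_{v'}$ between two marks of
a child~$v'$. Call a piece \emph{forward} if it ends at a larger mark
than it starts from. A forward piece is of the second kind, so the
induction hypothesis applies to it. In particular its length is at
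least~$1$.

Since $f(I)\subseteq[a,b]$ is a local gap, some forward piece goes from
$a'$ to $b'$ with $f(I)\subseteq I'=[a',b']$. It lies in some $H_{v'}$,
it has length at least $1+\rho(v',I')$, and $(I,I')$ is a link. If
$I\subseteq I'$, then $\rho(v,I)\le\rho(v',I')$ and we are done.
Otherwise $a<a'$ or $b'<b$, so the path has a second forward piece. Its
length is then at least $2+\rho(v',I')\ge1+\rho(v,I)$. This proves the
claim.

In the graph of the root, the distance from mark $0$ to mark $1$ is
therefore at least $K+1$. For each mark $x$ put
\[
  p(x)=\frac{\min(\mathrm{dist}(0,x),\,K+1)}{K+1}.
\]
Then $p(0)=0$ and $p(1)=1$. Moreover, $p$ is non-decreasing on the marks
of every node, and $p(y)-p(x)\le1/(K+1)$ for every paid interval $[x,y]$.
Let $p'$ place each new mark at the midpoint of its gap. For $0<\eta<1$,
the placement $(1-\eta)p+\eta p'$ is strictly increasing on the marks of
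every node. Following the tree with this placement is a strategy for Min
in~$G$, and it guarantees $1/(K+1)+\eta$.
\end{proof}

\paragraph{The declaration game.}
By Lemma~\ref{lem:threads}, the value is $0$ if and only if Min secures
every~$K$. We remove this quantifier by the method of~\cite{Boj15}. The
\emph{declaration game} is the thread game in which Max, at the end of
each round, \emph{declares} a set of links of that round. A thread is
declared if all its links are. Max wins a finite play if some declared
thread is caught. He wins an infinite play if it violates the parity
condition and no declared thread has infinite cost.

\begin{theorem}[Deciding value zero]\label{thm:zero}
We have $\Val(G)>0$ if and only if Max wins the declaration game. This
can be decided in time $(s\cdot2^w)^{\poly(w)}$. If $\Val(G)>0$, then
$\log_2(1/\Val(G))\le s\cdot2^{\poly(w)}$.
\end{theorem}

\begin{proof}
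We first turn the declaration game into a finite parity game. To decide
finite plays, record the set of intervals currently reached by declared
threads. The infinite plays won by Min are recognised by a
nondeterministic B\"uchi automaton with $O(w^2)$ states, which reads
priorities and declared sets. It either verifies the parity condition or
guesses a declared thread of infinite cost. A B\"uchi automaton with $n$
states has an equivalent deterministic parity automaton with
$2^{O(n\log n)}$ states and $O(n)$ priorities~\cite{Pit07}. There are
$2^{\poly(w)}$ pointers and declared sets. The product is thus a parity
game with $V\le s\cdot2^{\poly(w)}$ vertices and $O(w^2)$ priorities.
Such a game is positionally determined and can be solved in time
$V^{O(w^2)}$~\cite{Zie98}.

Suppose Max wins, and fix a positional winning strategy in the product.
We claim that against it every declared thread costs at most $B=Vm^2$.
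Otherwise two links of cost~$1$ in one declared thread start at the same
interval and at the same vertex of the product. Min can repeat forever
her moves between these two moments. The replies of Max then repeat too,
which gives a declared thread of infinite cost, a contradiction. So every
play against this strategy either is infinite and violates the parity
condition, or has a caught thread of cost at most~$B$. Min does not
secure $B+1$, and Lemma~\ref{lem:threads}(a) gives $\Val(G)\ge m^{-B}$.

Conversely, suppose $\Val(G)>1/(K+1)$. By Lemma~\ref{lem:threads}(b), Min
does not secure~$K$. By determinacy, Max has a strategy in the thread
game under which all infinite plays violate the parity condition and all
finite plays have a caught thread of cost less than~$K$. He follows it in
the declaration game. Let $\rho_t(I)$ be the least cost of a thread that
reaches $I$ after $t$ rounds. In round $t+1$ he declares the links
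$(I,I')$ with
\[
  \rho_t(I)+\mathrm{cost}(I,I')=\rho_{t+1}(I')<K .
\]
All declared threads then cost less than~$K$. Every $I$ with
$\rho_t(I)<K$ is reached by a declared thread, because prefixes of a
cheapest thread are cheapest. So Max wins.
\end{proof}

\section{Games with prescribed values}

In this section we prove that (c) implies (b) in
Theorem~\ref{thm:values}.

\paragraph{Programs.}
A \emph{program} consists of a positive integer $D$ and finitely many
Horn clauses whose variables range over $[-D,D]$. The body of a clause
may contain atoms and constraints $x-y\le n$ or $\pm x\le n$ with
$n\in\Int$. We write arguments such as $0$ or $x+1$ as abbreviations. The
predicate $\pr{Step}$ occurs only in bodies, and $\pr{Goal}$ is a nullary
predicate.

For $p\ge0$, an atom with real arguments is \emph{$p$-derivable} if it
has a finite derivation when $\pr{Step}(x,y)$ is read as $y-x\le p$.
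Derivability is preserved when $p$ increases. The \emph{threshold} of the
program is the infimum of those $p\ge0$ for which $\pr{Goal}$ is
$p$-derivable.

\begin{lemma}[Games from programs]\label{lem:programs}
From a program one can construct a late-start game as in
Theorem~\ref{thm:values}(b) whose value is the threshold of the program.
\end{lemma}

In this game Min chooses instances of clauses and Max chooses which atom
of the body to challenge. The timer starts only when he challenges a
$\pr{Step}$ atom. The details are in the appendix.

A rational $r/d>0$ is the threshold of the single clause
\[
  \pr{Goal}\leftarrow x_0=0,\ x_d=r,\
  \pr{Step}(x_0,x_1),\dots,\pr{Step}(x_{d-1},x_d).
\]
From now on, $\alpha>0$ is irrational and satisfies~\eqref{eq:dio} and
condition~(c). Put
\[
  E=\lceil\alpha\rceil+2,\qquad D=2E,\qquad k=(\mu+1)(\mu+3)+E .
\]

At $p=\alpha$, the atom $\pr{Step}(x,y)$ says that $y-x\le\alpha$. We
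shall define a predicate $\pr{Leap}(x,y)$ that says $y-x>\alpha$, and
finish with the clause
\begin{equation}\label{eq:goal}
  \pr{Goal}\leftarrow\pr{Step}(0,y),\ \pr{Leap}(0,y).
\end{equation}
The definition is recursive. Together, $\pr{Step}$ and $\pr{Leap}$ track
the rotation by~$\alpha$, and the rotation gives counters. Counters allow
us to compute good rational approximations of~$\alpha$, and these define
$\pr{Leap}$.

\paragraph{Counters.}
An \emph{arc} is a pair of variables $a,b$, standing for $J=[a,b)$. Let
$\hit(J,\xi)$ be the least integer $t\ge0$ with $\xi+t\alpha\in J+\Int$,
or $\infty$ if there is none. The \emph{number} of $J$ is
$\hit(J,\alpha)$. The following clauses track an enclosure $[l,h)$ of the
orbit of~$\alpha$ modulo~$1$.
\begin{align*}
\pr{In}(J,l,h)&\leftarrow a\le l,\ h\le b\\
\pr{Out}(J,l,h)&\leftarrow b\le l+i,\ h+i\le a+1\qquad(i=0,1)\\
\pr{Next}(l,h,l',h')&\leftarrow\pr{Step}(l,l'+i),\ \pr{Leap}(h,h'+i)
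   \qquad(i=0,\dots,\lceil\alpha\rceil)\\
\pr{Scan}(J,J',l,h)&\leftarrow\pr{Out}(J,l,h),\ \pr{Out}(J',l,h),\
   \pr{Next}(l,h,l',h'),\ \pr{Scan}(J,J',l',h')\\
\pr{Scan}(J,J',l,h)&\leftarrow\pr{In}(J,l,h),\ \pr{Out}(J',l,h),\
   \pr{Next}(l,h,l',h'),\ \pr{In}(J',l',h')\\
\pr{Zero}(J)&\leftarrow\pr{Next}(0,0,l,h),\ \pr{In}(J,l,h)\\
\pr{Succ}(J,J')&\leftarrow\pr{Next}(0,0,l,h),\ \pr{Scan}(J,J',l,h)\\
\pr{Num}(J)&\leftarrow\pr{Zero}(J)\\
\pr{Num}(J')&\leftarrow\pr{Succ}(J,J')
\end{align*}

\paragraph{Arithmetic.}
Datalog captures polynomial time on finite successor
structures~\cite{Pap85,DEGV01}. We use this theorem in the following
form, obtained by passing the largest element $N$ as an argument and
bounding every variable by it.

\begin{proposition}[Datalog captures polynomial time]\label{prop:datalog}
Let $X$ be a set of integer tuples $(N,n_1,\dots,n_j)$ with $N\ge1$ and
$0\le n_i\le N$, decidable in time polynomial in~$N$. From a machine for
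$X$ and its time bound one can construct finitely many Horn clauses over
the natural numbers, with only zero and successor built in, that define
$X$ as a least fixed point. Each tuple $(N,n_1,\dots,n_j)\in X$ has a
derivation that uses only numbers up to~$N$.
\end{proposition}

Let $\bQ$ and $\bR$ be $k$-tuples of digits in base $N+1$, representing
integers $Q$ and~$R$. We apply the proposition to three relations:
\[
\begin{array}{ll}
\pr{Nil}(N,\bQ):&Q=0,\\
\pr{Pred}(N,\bQ,\bQ'):&Q'=Q-1,\\
\pr{Above}(N,\bQ,\bR):&(Q+1)\alpha<R.
\end{array}
\]
The last one is decidable in time polynomial in~$N$. Indeed,
by~\eqref{eq:dio} it suffices to know $O(\log N)$ bits of~$\alpha$, and
(c) provides them. We add the resulting clauses to our program, replacing
every number variable by an arc $J$ and adding $\pr{Num}(J)$ to the body.
Zero and successor become $\pr{Zero}$ and $\pr{Succ}$. The clauses do not
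depend on~$N$, which is now the number of an arc~$J$.

\paragraph{Leaps.}
Next we add the clauses
\begin{align*}
\pr{Walk}(J,\bQ,\bR,x,y)&\leftarrow\pr{Nil}(J,\bQ),\ \pr{Nil}(J,\bR),\
   y\le x\\
\pr{Walk}(J,\bQ,\bR,x,y)&\leftarrow\pr{Pred}(J,\bQ,\bQ'),\
   \pr{Step}(x,x'),\ \pr{Walk}(J,\bQ',\bR,x',y)\\
\pr{Walk}(J,\bQ,\bR,x,y)&\leftarrow\pr{Pred}(J,\bR,\bR'),\
   \pr{Walk}(J,\bQ,\bR',x-1,y)\\
\pr{Leap}(x,y)&\leftarrow\pr{Above}(J,\bQ,\bR),\ \pr{Walk}(J,\bQ,\bR,y,x).
\end{align*}
The last clause tells Min to walk from $y$ with $Q$ steps forward and $R$
unit steps back, and to end at a point that is at least~$x$. The next
lemma shows that a short walk suffices.

\begin{lemma}[Short walks]\label{lem:walk}
For every integer $P\ge2$ there are integers $Q\ge0$ and $R\ge1$ with
$Q+1\le P^{\mu+1}$ and $0<R-(Q+1)\alpha\le1/P$. Moreover, $Q$ steps
$+\alpha$ and $R$ steps $-1$ can be ordered so that the following holds.
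Whenever $x,y\in[0,E]$ and $y-x\ge\alpha+1/P$, the walk from $y$ stays in
$[-D,D]$ and ends at a point that is at least~$x$.
\end{lemma}

\begin{proof}
By Dirichlet's theorem and~\eqref{eq:dio}, some $1\le t\le P$ has
$P^{-\mu}\le\theta<1/P$, where $\theta=\|t\alpha\|$. If
$t\alpha+\theta$ is an integer, call it $R$ and take $Q+1=t$. Otherwise
$t\alpha=u+\theta$ for an integer $u\ge0$. Then put
$j=\lfloor1/\theta\rfloor$, $Q+1=jt$ and $R=ju+1$, so that
$R-(Q+1)\alpha=1-j\theta\in(0,\theta)$.

The walk ends at $y+Q\alpha-R$, which lies in $[x,y]$. While both kinds
of steps remain, step forward exactly when the displacement so far is at
most~$0$. This keeps the walk in $[y-1,y+\alpha]$. Afterwards it moves
monotonically to its end.
\end{proof}

To start the recursion we add one \emph{base clause} for
$\pr{Leap}(x,y)$. Its body spells out the walk of Lemma~\ref{lem:walk}
for $P=2^{\mu+3}$, starting from~$y$, with a $\pr{Step}$ atom for each
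forward step, and requires the end point to be at least~$x$. Together
with~\eqref{eq:goal}, this completes the program.

\begin{lemma}[Soundness]\label{lem:sound}
If $\pr{Leap}(x,y)$ is $\alpha$-derivable, then $y-x>\alpha$.
\end{lemma}

\begin{proof}
We prove the following assertions together with the lemma, by induction
on derivations.
\begin{itemize}
\item $\pr{In}(J,l,h)$ implies $[l,h)\subseteq J$, and
$\pr{Out}(J,l,h)$ implies that $[l,h)$ is disjoint from $J+\Int$.
\item $\pr{Next}(l,h,l',h')$ implies $[l,h]+\alpha\subseteq[l',h')+i$ for
some integer~$i$.
\item $\pr{Scan}(J,J',l,h)$ implies $\hit(J',\xi)=\hit(J,\xi)+1<\infty$
for all $\xi\in[l,h)$.
\item $\pr{Zero}$, $\pr{Succ}$, $\pr{Num}$ and the predicates of
Proposition~\ref{prop:datalog} imply that their arcs have finite numbers,
and that these numbers are in the intended relation.
\item $\pr{Walk}(J,\bQ,\bR,x,y)$ implies that its arcs have finite
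numbers and $y-x\le Q\alpha-R$.
\end{itemize}
The first is immediate. For the second, the body gives $l'+i\le l+\alpha$
and $h'+i>h+\alpha$. In the first clause for $\pr{Scan}$, a point
$\xi\in[l,h)$ misses both arcs modulo~$1$, and $\xi+\alpha$ lies in
$[l',h')$ modulo~$1$. So both hitting times of $\xi$ exceed those of a
point of $[l',h')$ by one. In the second clause they are $0$ and~$1$.
Since $\pr{Next}(0,0,l,h)$ puts $\alpha$ in $[l,h)+\Int$, the assertions
for $\pr{Zero}$, $\pr{Succ}$ and $\pr{Num}$ follow. Replacing arcs by
their numbers then turns each instance of an arithmetic clause into an
instance over the natural numbers. The assertion for $\pr{Walk}$ follows
by adding inequalities. Finally, both clauses for $\pr{Leap}$ give
$x-y\le Q\alpha-R<-\alpha$.
\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
Let $N\ge2$. If $x,y\in[0,E]$ and $y-x\ge\alpha+N^{-\mu-3}$, then
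$\pr{Leap}(x,y)$ is $\alpha$-derivable.
\end{lemma}

\begin{proof}
We use induction on~$N$. The base clause covers $N=2$. Assume the
statement for~$N$, and put $\Delta=N^{-\mu}$ and $\eta=N^{-\mu-3}$, so
that $(N+1)\eta\le\Delta/2$.

We first show that the counters work up to~$N$. For $0\le t\le N$ let
\[
  l_t=\{(t+1)\alpha\},\qquad h_t=l_t+(t+1)\eta,\qquad
  J_t=[\,l_t-\Delta/2,\ l_t+\Delta/2\,).
\]
The atom $\pr{Next}(l_t,h_t,l_{t+1},h_{t+1})$ is derivable for $t<N$.
Indeed, with $i=\lfloor l_t+\alpha\rfloor$ it needs
$\pr{Step}(l_t,l_t+\alpha)$, which is true, and
$\pr{Leap}(h_t,h_t+\alpha+\eta)$, which the induction hypothesis
provides. The same argument gives $\pr{Next}(0,0,l_0,h_0)$. Clearly
$\pr{In}(J_t,l_t,h_t)$ holds. If $0\le u\le N$ and $u\ne t$,
then~\eqref{eq:dio} gives
\[
  l_t+\Delta\le l_u+i\le l_t+1-\Delta\qquad\text{for some }i\in\{0,1\},
\]
and so $\pr{Out}(J_t,l_u,h_u)$ holds. Hence $\pr{Zero}(J_0)$ is
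derivable, and so is $\pr{Succ}(J_t,J_{t+1})$ for every $t<N$. By
Proposition~\ref{prop:datalog}, all true instances of $\pr{Nil}$,
$\pr{Pred}$ and $\pr{Above}$ in base $N+1$ are derivable when each number
$t$ is represented by~$J_t$.

Now apply Lemma~\ref{lem:walk} with $P=(N+1)^{\mu+3}$. We have
$Q+1\le(N+1)^{(\mu+1)(\mu+3)}$ and $R\le(Q+1)E<(N+1)^k$. So $Q$ and $R$
can be written with $k$ digits in base $N+1$. The walk of that lemma
therefore derives $\pr{Leap}(x,y)$ whenever $x,y\in[0,E]$ and
$y-x\ge\alpha+1/P$. This is the statement for $N+1$.
\end{proof}

\begin{theorem}[Correctness of the program]\label{thm:program}
$\pr{Goal}$ is $p$-derivable if and only if $p>\alpha$.
\end{theorem}

\begin{proof}
If $p\le\alpha$, a $p$-derivation of $\pr{Goal}$ is also an
$\alpha$-derivation. By Lemma~\ref{lem:sound} it yields a number $y$ with
$y\le\alpha$ and $y>\alpha$, which is absurd. If $p>\alpha$, take
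$y=\min(p,\alpha+1)$. Then $\pr{Step}(0,y)$ is true. By
Lemma~\ref{lem:complete}, $\pr{Leap}(0,y)$ is $\alpha$-derivable and
hence $p$-derivable.
\end{proof}

\section{Complexity}\label{sec:complexity}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:order}, and then Lemma~\ref{lem:onesided} and
Theorem~\ref{thm:zero} to each of $G^>$ and~$G^<$. The size $s$ is
exponential and the width $w$ is polynomial, so the time
$(s\cdot2^w)^{\poly(w)}$ is exponential. For a fixed game, $w$ is a
constant, and $s$ and $\Lambda$ are polynomial in $|r|+d$. This gives the
last two claims.

Reachability games on timed automata with two clocks are
EXPTIME-hard~\cite{JT07}. If all charges are~$0$, such a game has
value~$0$ when Min wins and $\infty$ otherwise. So all three questions
are EXPTIME-hard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Lemma~\ref{lem:programs} and Theorem~\ref{thm:program}, with the clause
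given for rational numbers, show that (c) implies~(b). Clearly (b)
implies~(a). Assuming~(a), binary search finds $\alpha$ within $2^{-n}$
using $O(n)$ comparisons with rationals whose numerators and denominators
are $O(2^n)$. By Theorem~\ref{thm:main}, each takes time $2^{O(n)}$.
\end{proof}

The two theorems leave little room for better algorithms. Rational
thresholds cannot be replaced by algebraic ones, and the exponential
dependence on the number of bits is unavoidable even for a fixed game.

\begin{corollary}[Limits of exact computation]\label{cor:limits}
\leavevmode
\begin{enumerate}
\item[(a)] It is undecidable whether a late-start game has value
$(1+\sqrt5)/2$. Hence it is undecidable whether two such games have the
same value.
\item[(b)] For every constant $a$ there is a late-start game whose value
is finite and cannot be approximated within $2^{-n}$ in time $O(2^{an})$.
\end{enumerate}
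\end{corollary}

\section*{Appendix}

\subsection*{Proofs from Section 3}

\begin{proof}[\bf Proof of Lemma~\ref{lem:order} (Reduction to order games)]
Renumber the priorities so that they are at most the number of locations
plus one.

\emph{Scaling.} Let $\Lambda$ be $d$ times the product of the distinct
non-zero numbers $|\lambda_e|$, and measure time in units of $1/\Lambda$.
Define the \emph{excess} $\delta$ of a timed action on the edge $e$ as
follows. If $\lambda_e\ne0$, let $\delta=\mathrm{sign}(\lambda_e)(X-n_e)$,
where $X$ is the rescaled reading of $x_e$ and
$n_e=\Lambda(c-\kappa_e)/\lambda_e\in\Int$. If $\lambda_e=0$, let
$\delta=\Lambda(\kappa_e-c)\in\Int$. In both cases
\[
  \text{charge}-c=w_e\,\delta/\Lambda,\qquad
  \text{where }w_e=\max(|\lambda_e|,1).
\]
Let $W$ be the largest $w_e$. Let $M$ bound the absolute values of the
$n_e$ and of the rescaled constants in guards.

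\emph{Simulation.} Let $T$ be the current absolute time, and let $T_x$ be
the time at which $x$ was last reset. The marks are $0$, $1$, $\{T\}$ and
the numbers $\{T_x\}$, without repetitions. The control state records the
location, which mark represents which of these times, and the integers
$\min(\lfloor T\rfloor-\lfloor T_x\rfloor,M+2)$.

To simulate a timed action at a time~$T'$, the owner of the location
chooses an edge, the integer
$\min(\lfloor T'\rfloor-\lfloor T\rfloor,M+2)$, and the place of
$\{T'\}$. This place is an existing mark other than~$1$, or a gap, into
which the owner then inserts a mark. These finite data determine whether
$T'\ge T$, whether the guard holds, and the next control state. Only
legal choices are offered. The data also determine how $\delta$ compares
with $-1$, $0$ and~$1$. If $0<|\delta|<1$, then $|\delta|$ is the length
of a known arc of the circle between $\{T'\}$ and $\{T_{x_e}\}$. This arc
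consists of at most two intervals. After each action, marks that are no
longer needed are deleted. Auxiliary states have priority~$1$. The bounds
on size and width follow.

\emph{The game $G^>$.} The players and the priorities are those
of~$\Gamma$. After an action with $\delta>0$, Max may end the play. The
payoff is $1$ if $\delta\ge1$. Otherwise he picks an interval of the arc,
and the payoff is its length. A position with no legal action pays~$1$.

Let $0\le\varepsilon<1$. If Min guarantees $c+\varepsilon/\Lambda$
in~$\Gamma$, then the parity condition holds and every excess is at
most~$\varepsilon$, so she guarantees $\varepsilon$ in~$G^>$. Hence
$\Val(G^>)>0$ implies $\Val(\Gamma)\ge c+\Val(G^>)/\Lambda$. Conversely,
suppose she guarantees $\varepsilon<1/2$ in~$G^>$. She can use this
strategy in~$\Gamma$, as if Max never ended the play. The parity
condition holds and every excess is at most $2\varepsilon$, so she
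guarantees $c+2\varepsilon W/\Lambda$. Hence $\Val(G^>)=0$ implies
$\Val(\Gamma)\le c$.

\emph{The game $G^<$.} Exchange the players and add $1$ to the priorities
of the locations. Thus the controller, who is Min in~$\Gamma$, now
maximises. An infinite play pays $1$ exactly when it satisfies the parity
condition of~$\Gamma$. After an action with $\delta>-1$, her opponent may
end the play. The payoff is $0$ if $\delta\ge0$. Otherwise she picks an
interval of the arc, and the payoff is its length. A position with no
legal action pays~$0$.

Let $0<\varepsilon\le1$. If the controller guarantees at least
$\varepsilon$ in~$G^<$, then the parity condition of $\Gamma$ holds and
every excess is at most $-\varepsilon$. So she guarantees
$c-\varepsilon/\Lambda$ in~$\Gamma$. By determinacy, $\Val(G^<)>0$
therefore implies $\Val(\Gamma)\le c-\Val(G^<)/\Lambda$. Conversely, if
she guarantees $c-\varepsilon W/\Lambda$ in~$\Gamma$, then every excess
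is at most $-\varepsilon$, and she guarantees $\varepsilon/2$ in~$G^<$.
Hence $\Val(\Gamma)<c$ implies $\Val(G^<)>0$.
\end{proof}

\subsection*{Proofs from Section 5}

\begin{proof}[\bf Proof of Lemma~\ref{lem:programs} (Games from programs)]
Shift all variables by~$D$, so that they range over $[0,2D]$. We may
assume that every clause has the variables $v_1,\dots,v_n$, and that all
arguments of atoms are variables. Put $K=2D+1$ and $M=(n+1)K$. The game
proceeds in rounds of duration~$M$, measured by a clock~$z$. Two banks of
$n$ clocks are used in alternate rounds. Write $y_1,\dots,y_n$ for the
current bank and $y'_1,\dots,y'_n$ for the other one.

Each round has a current atom, which is $\pr{Goal}$ in the first round.
Min chooses a clause for its predicate and takes $n$ edges. The $i$th
edge has guard $iK\le z\le iK+2D$, resets~$y_i$, and determines the value
$v_i=z-iK$. At that moment
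\[
  y_j=(i-j)K+v_i-v_j\quad(j<i),\qquad y'_j=M+(i-j)K+v_i-v'_j,
\]
where $v'_1,\dots,v'_n$ are the values chosen in the previous round. So
further non-strict guards can enforce the constraints of the clause, and
also the equality of the arguments of its head with those of the current
atom.

If the body has no atoms, the play moves to the final location. Otherwise
Max chooses an atom of the body, by an edge that has guard $z=M$ and
resets~$z$. If it is not a $\pr{Step}$ atom, it is the current atom of
the next round. If it is $\pr{Step}(v_i,v_j)$, then Min must take a start
edge with guard $y_i=M-iK$, and then an edge to the final location with
guard $y_j\ge M-jK$. The least time she can spend between these two edges
is $\max(0,v_j-v_i)$. The final location belongs to Min, and its
self-loop has guard $z\ge1$ and resets~$z$. The game has the form
required in Theorem~\ref{thm:values}(b).

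If $\pr{Goal}$ is $p$-derivable, Min follows a derivation. She reaches
the final location and pays at most~$p$. If it is not, Max can always
choose an atom that is not $p$-derivable. Then the play either never
reaches the final location, or ends with a false $\pr{Step}$ atom. In
both cases the payoff exceeds~$p$.
\end{proof}

\subsection*{Proofs from Section~\ref{sec:complexity}}

\begin{proof}[\bf Proof of Corollary~\ref{cor:limits} (Limits of exact
computation)]
Consider continued fractions $\alpha=[1;a_1,a_2,\dots]$ with all
$a_i\in\{1,2\}$. They satisfy $\|t\alpha\|>1/(4t)$ for all $t\ge1$, and
hence~\eqref{eq:dio} with $\mu=3$. The first $O(n)$ partial quotients
determine $\alpha$ within~$2^{-n}$.

(a) Given a Turing machine, let $a_i=2$ if it halts after exactly $i$
steps, and $a_i=1$ otherwise. Then $\alpha$ is computable in polynomial
time, with an explicit time bound. The construction of Section~5 is
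effective in these data. It gives a game of value~$\alpha$, and
$\alpha=(1+\sqrt5)/2$ if and only if the machine does not halt. For the
second claim, compare this game with a fixed game of value
$(1+\sqrt5)/2$.

(b) By the time hierarchy theorem there is a set $S$ of positive integers
for which $n\in S$ is decidable in time $2^{O(n)}$ but not in time
$O(2^{(4a+1)n})$. Let $a_i=2$ exactly when $i\in S$. By
Theorem~\ref{thm:values}, $\alpha$ is the value of a late-start game. The
numbers that share the first $n$ partial quotients of $\alpha$ form an
interval whose endpoints are rationals with denominators at most
$2\cdot3^n$. These endpoints are farther than $1/(16\cdot9^n)$
from~$\alpha$. So an approximation within $2^{-4n-4}$ reveals~$a_n$, and
an approximation algorithm running in time $O(2^{an})$ would decide $S$
in time $O(2^{(4a+1)n})$.
\end{proof}

\end{document}
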